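\documentclass[oneside,reqno,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\subjclass[2020]{Primary 42C15; Secondary 47B15}
\title{Normalized Orbit Frames without Kadison--Singer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Tian showed that numbers $0<r_j<1$ tending to one are the eigenvalue
moduli of a diagonal operator with a normalized orbit frame exactly when
\[
\sum_{j\ge1}(1-r_j^2)=\infty,
\]
and that the frame can then be made nearly tight, with bounds independent
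of the $r_j$. We give a short proof that uses neither the solution of the
Kadison--Singer problem nor approximation by finite systems.
\end{abstract}
\keywords{normalized orbit frames, dynamical sampling, matrix scaling,
log-concavity, barrier method}
\maketitle

\section{Introduction}\label{sec:1}

The directions $T^ng/\|T^ng\|$, $n\ge0$, of a single orbit can form a frame
even when the operator $T$ is normal. This is impossible for self-adjoint
$T$ \cite{ACCMP}, and was expected to be impossible for normal $T$
\cite{ACKM} until Krishtal and Pfander \cite{KP} found a diagonal example.

Tian then described the essential spectra of such operators \cite{T1} and
the possible moduli of their eigenvalues \cite{T2}. Our subject is the
second result. Fix radii $0<r_j<1$ with $r_j\to1$, and let
\[
Te_j=r_je^{i\theta_j}e_j
\]
on $\ell^2$. By \cite[Theorem 4.3]{T2}, some choice of the angles and of $g$
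produces a normalized orbit frame exactly when $\sum_j(1-r_j^2)$ diverges.
In that case one can have frame bounds $Q(1\pm\varepsilon)$, with an integer
$Q$ determined by $\varepsilon$ alone.

Think of the normalized orbit as the rows of an infinite matrix. The task is
to give every column squared norm $Q$ by the choice of $g$, and then to make
the columns nearly orthogonal by the choice of angles. This division of the
problem is Tian's, and we keep it. In \cite{T2}, which contains the only
earlier proof known to us, each half is solved for finite matrices and
followed by a limiting argument. The angles come from a selector theorem of
Bownik and Londner \cite{BL}, which rests on the solution of the
Kadison--Singer problem by Marcus, Spielman, and Srivastava \cite{MSS}.

We show that no result of that depth is needed. The selector theorem handles
any array with the right row and column norms, but the array of an orbit is
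special. The moduli in each column form a log-concave sequence, and these
sequences move to later times as the radius grows. Columns that are far
apart are therefore nearly orthogonal whatever their angles are.

So we cut the columns into consecutive finite blocks. Distant blocks
interact very little. Adjacent blocks are given angles in opposite quarters
of the circle, and summation by parts separates them. Within a block the
angles are picked one at a time, by an averaging argument. The vector $g$ is
found directly in $\ell^2$ as a fixed point, so both limiting arguments
disappear as well.

The only theorem we quote is that of Schauder and Tychonoff.
Section~\ref{sec:2} produces $g$, and Section~\ref{sec:3} estimates the
interaction of two blocks. Section~\ref{sec:4} treats a single block and
ends with Tian's result in full, as Theorem~\ref{thm:main}.

\subsection*{Related literature}

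Frames of iterates originate in dynamical sampling; see \cite{ACMT} and the
survey \cite{ACKM}. Blocks of eigenvalues that dominate the orbit during
successive time intervals already appear in \cite{KP}. There the radii are
designed for the purpose, while here the blocks have to be found within a
given sequence.

Prescribing the column norms is a matrix scaling problem. For finite
matrices, proofs by a fixed point theorem are classical; see \cite{Men} and
the review \cite{Idel}. In our infinite version, mass missing from the
weights is placed at radius one. That term, and the geometric majorant we
use to prove continuity, also occur in the limiting argument of
\cite[Section 3]{T2}. The idea of averaging over the modulations of a column
is taken from \cite{T2} too, and our proof of necessity is a condensed form
of the one there.

Lemma~\ref{lem:select} adapts the upper barrier argument of Batson, Spielman,
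and Srivastava \cite[Section 3]{BSS}, which we apply to the triangular part
of a growing Gram matrix. For earlier uses of their work in Fourier analysis,
see \cite{NOU,AW}. The Kadison--Singer problem has recently received
algorithmic solutions, such as \cite{EJ}. We do not use these either.

\section{Balancing the columns}\label{sec:2}

Inner products are linear in the second variable. Since $r_j<1$ and
$r_j\to1$, a permutation of the basis arranges that $r_1\le r_2\le\cdots$,
and we assume this from now on. Write $\lambda_j=r_je^{i\theta_j}$ and
$Te_j=\lambda_je_j$. For $g\in\ell^2$ with positive coordinates, put
\[
m_n=\|T^ng\|^2=\sum_jg_j^2r_j^{2n},\qquad
a_j(n)=\frac{g_jr_j^n}{\sqrt{m_n}}.
\]
These numbers do not involve the angles. The vector $x_n=T^ng/\|T^ng\|$ has
coordinates $a_j(n)e^{in\theta_j}$, so
\begin{equation}\label{eq:row}
\sum_{j\ge1}a_j(n)^2=1,\qquad n\ge0.
\end{equation}

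We want the sums over $n$ to equal $Q$. This says that
$g_j^2=Q/\sum_n(r_j^{2n}/m_n)$, which is a fixed point equation for the
weights $g_j^2$. Recall the Schauder--Tychonoff theorem
\cite[Theorem 5.28]{Rud}: a continuous map of a nonempty compact convex
subset of a locally convex space into itself has a fixed point.

\begin{prop}\label{prop:balance}
Let $\sum_j(1-r_j^2)=\infty$ and $Q>0$. Then some unit vector $g$ with
positive coordinates satisfies
\begin{equation}\label{eq:col}
\sum_{n\ge0}a_j(n)^2=Q,\qquad j\ge1.
\end{equation}
\end{prop}

\begin{proof}
The set $W=\{w\in[0,1]^{\mathbb N}:\sum_jw_j\le1\}$ is convex, and compact
in the product topology. For $w\in W$ let $\alpha(w)=1-\sum_jw_j$ and
\[
m_n(w)=\alpha(w)+\sum_jw_jr_j^{2n}=1-\sum_jw_j(1-r_j^{2n}).
\]
Each $m_n$ is positive. It is also continuous, because $r_j\to1$ makes the
last series converge uniformly on $W$. With the convention $1/\infty=0$, set
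\[
F_j(w)=Q\Big(\sum_{n\ge0}\frac{r_j^{2n}}{m_n(w)}\Big)^{-1},\qquad
\beta_j(w)=1-\sum_{k:\,r_k\le r_j}w_k.
\]
The second sum is finite, so $\beta_j$ is continuous.

We check that $F_j$ is continuous at each $w$. If $\rho$ is the least radius
greater than $r_j$, then $m_n\ge\beta_j\rho^{2n}$ on $W$. So when
$\beta_j(w)>0$, the series in $F_j$ converges uniformly near $w$, and $F_j$
is positive and continuous there. When $\beta_j(w)=0$, we have
$m_n(w)\le r_j^{2n}$, so the series diverges and $F_j(w)=0$. Since its
partial sums are continuous, $F_j(w')\to0$ as $w'\to w$.

Define a continuous map $\Psi:W\to W$ through its partial sums,
\[
\sum_{j\le J}\Psi_j(w)=\min\Big\{1,\ \sum_{j\le J}F_j(w)\Big\},\qquad J\ge1.
\]
Note that $0\le\Psi_j\le F_j$. Let $w$ be a fixed point of $\Psi$. If some
sum $w_1+\dots+w_J$ were equal to one, the least such $J$ would give
$\beta_J(w)=0$ and $0<w_J\le F_J(w)=0$. Hence all these sums are less than
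one, and $w_j=F_j(w)>0$ for every $j$.

Finally, $m_n(w)\ge\alpha(w)$ gives
\[
w_j=F_j(w)\ge Q\,\alpha(w)\,(1-r_j^2).
\]
Summing over $j$ forces $\alpha(w)=0$. Take $g_j=\sqrt{w_j}$.
\end{proof}

\section{Separating the blocks}\label{sec:3}

Fix $Q$ and $g$ as in Proposition~\ref{prop:balance}. For any angles, the
columns
\[
u_j(n)=\frac{a_j(n)e^{in\theta_j}}{\sqrt Q}
=\frac{g_j\lambda_j^n}{\sqrt{Qm_n}},\qquad n\ge0,
\]
are unit vectors in $\ell^2(\mathbb N_0)$. For a finite set $B$ of indices,
define $U_Bc=\sum_{j\in B}c_ju_j$ on $\mathbb C^B$. This section gives two
bounds for $\|U_B^*U_{B'}\|$.

By \eqref{eq:col}, $a_j$ attains its maximum at some time $n_j$. Put
\[
h_j=a_j(n_j)^2,\qquad h(B)=\sum_{j\in B}h_j,\qquad
b_j(n)=\frac{a_j(n)}{a_j(n_j)}.
\]
Thus $0<h_j\le1$ and $0<b_j\le b_j(n_j)=1$. We need two properties of these
sequences.
\begin{itemize}
\item[(a)] Each $b_j$ is log-concave, that is, $b_j(n+1)/b_j(n)$ is
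nonincreasing in $n$. This is the Cauchy--Schwarz inequality
$m_{n+1}^2\le m_nm_{n+2}$.
\item[(b)] For $j\le k$, the ratio $b_j(n)/b_k(n)$ is nonincreasing in $n$,
being a positive multiple of $(r_j/r_k)^n$.
\end{itemize}
We measure the overlap of two columns by
\[
\gamma(j,l)=\sup_{n\ge0}b_j(n)b_l(n)\le1.
\]
The first lemma shows that the overlap decays exponentially as the sum of
the intervening $h_k$ grows.

\begin{lem}\label{lem:overlap}
We have $\sum_jh_j=\infty$. For $j\le k\le l$,
\[
\gamma(j,l)\le\gamma(j,k)\,\gamma(k,l),\qquad
\gamma(j,l)^2\,(h_j+\dots+h_l)\le1.
\]
\end{lem}

\begin{proof}
By \eqref{eq:row}, $\sum_{j>J}h_j\ge1-\sum_{j\le J}a_j(n)^2$. Letting
$n\to\infty$ shows that every tail of $\sum_jh_j$ is at least one.

Next, (b) gives
\begin{align*}
b_j(n)&\le b_j(n_k)\,b_k(n)\le\gamma(j,k)\,b_k(n)&&\text{if }n\ge n_k,\\
b_l(n)&\le b_l(n_k)\,b_k(n)\le\gamma(k,l)\,b_k(n)&&\text{if }n\le n_k.
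\end{align*}
In either case $b_j(n)b_l(n)\le\gamma(j,k)\gamma(k,l)$, and also
$b_j(n)b_l(n)\le b_k(n)$. The latter bound yields
\[
\big(b_j(n)b_l(n)\big)^2\sum_{k=j}^lh_k\le\sum_{k=j}^la_k(n)^2\le1.\qedhere
\]
\end{proof}

A small overlap between the nearest columns of two blocks is enough to
separate the whole blocks. The reason is that a shift in time can be
absorbed into the coefficients.

\begin{lem}\label{lem:blocks}
Let $B,B'$ be nonempty finite sets of indices with $\max B<\min B'$.
\begin{enumerate}
\item For any angles,
$\|U_B^*U_{B'}\|\le2\sqrt{\gamma(\max B,\min B')}\,\|U_B\|\,\|U_{B'}\|$.
\item If $|e^{i\theta_j}-e^{i\theta_l}|\ge1$ for all $j\in B$ and $l\in B'$,
then $\|U_B^*U_{B'}\|\le2\sqrt{h(B)h(B')}/Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $j=\max B$, $l=\min B'$, and $\gamma=\gamma(j,l)$. We may assume
$\gamma<1$. Let $N$ be the first time at which $b_j\le b_l$. Since $n_l$ is
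such a time, $N\le n_l$. By (b) and the definition of $\gamma$,
\[
b_j(n)\le\sqrt\gamma\quad(n\ge N),\qquad b_l(n)\le\sqrt\gamma\quad(n<N).
\]
In particular $n_j<N$. Let $P$ be the projection of $\ell^2(\mathbb N_0)$
onto the coordinates $n\ge N$.

Put $d=N-n_j>0$. For $n\ge N$, the formula for the columns gives
\[
(U_Bc)(n)=\frac{b_j(n)}{b_j(n-d)}\,(U_B\tilde c)(n-d),\qquad
\tilde c_k=\Big(\frac{\lambda_k}{r_j}\Big)^dc_k.
\]
Here $\|\tilde c\|\le\|c\|$, and by (a) the factor in front is at most
$b_j(N)/b_j(n_j)\le\sqrt\gamma$. Hence $\|PU_B\|\le\sqrt\gamma\,\|U_B\|$.

For $B'$ we shift the other way, by $d=n_l-N+1>0$. For $n<N$,
\[
(U_{B'}c)(n)=\frac{b_l(n)}{b_l(n+d)}\,(U_{B'}\tilde c)(n+d),\qquad
\tilde c_k=\Big(\frac{r_l}{\lambda_k}\Big)^dc_k.
\]
Again $\|\tilde c\|\le\|c\|$, and the factor is at most
$b_l(N-1)/b_l(n_l)\le\sqrt\gamma$. Hence
$\|(I-P)U_{B'}\|\le\sqrt\gamma\,\|U_{B'}\|$. Now use
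\[
U_B^*U_{B'}=(PU_B)^*U_{B'}+U_B^*(I-P)U_{B'}.
\]

(2) Take any $j\in B$ and $l\in B'$. Let $z=e^{i(\theta_l-\theta_j)}$ and
$f(n)=a_j(n)a_l(n)$, with $f(-1)=0$. By (a), the summable sequence $f$ rises
to its maximum and then falls to zero. Since $|1-z|\ge1$,
\[
Q\,|\langle u_j,u_l\rangle|
\le\Big|(1-z)\sum_{n\ge0}f(n)z^n\Big|
\le\sum_{n\ge0}|f(n)-f(n-1)|\le2\sqrt{h_jh_l}.
\]
This gives the stated bound even for the Hilbert--Schmidt norm.
\end{proof}

\section{Selecting the angles}\label{sec:4}

It remains to treat a single block. Suppose $\theta_j$ is uniformly
distributed on an interval of length $\pi/2$. Its density is at most four
times the uniform density on the circle, so Parseval's identity gives
\begin{equation}\label{eq:avg}
\mathbb E\,|\langle f,u_j\rangle|^2
\le\frac4Q\sum_{n\ge0}a_j(n)^2|f(n)|^2\le\frac{4h_j}Q\,\|f\|^2,
\qquad f\in\ell^2(\mathbb N_0).
\end{equation}
On a block with $h(B)$ much smaller than $Q$, these constants have a small
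sum. Under that hypothesis the barrier argument of \cite{BSS} selects the
columns one by one.

\begin{lem}\label{lem:select}
Let $v_1,\dots,v_K$ be random unit vectors in a Hilbert space. Suppose that
$\mathbb E\,|\langle f,v_j\rangle|^2\le\delta_j\|f\|^2$ for all $f$, where
$\delta_j>0$ and $\sum_j\delta_j\le\delta\le1/36$. Then one can pick a value
$u_j$ of each $v_j$ so that the Gram matrix $G=(\langle u_j,u_k\rangle)$
satisfies $\|G-I\|\le6\sqrt\delta$.
\end{lem}

\begin{proof}
Relabel so that $\delta_1\ge\dots\ge\delta_K$, and put
$s_j=4\delta+4(\delta_1+\dots+\delta_j)\le8\delta$. Once $u_1,\dots,u_j$
have been picked, write their Gram matrix as $G_j=I+Y_j+Y_j^*$, with $Y_j$
strictly upper triangular. We arrange by induction that
\begin{equation}\label{eq:barrier}
D_j:=s_jI-Y_jY_j^*\ \text{ is positive definite},\qquad
\tr D_j^{-1}\le\frac j{4\delta}.
\end{equation}
This implies $\|G_j-I\|\le2\sqrt{8\delta}\le6\sqrt\delta\le1$, so the case
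$j=K$ proves the lemma. For $j=1$, any value of $v_1$ will do.

Assume \eqref{eq:barrier} for some $j<K$, and consider the random vector
$y=(\langle u_k,v_{j+1}\rangle)_{k\le j}$. For $z\in\mathbb C^j$,
\[
\mathbb E\,|z^*y|^2\le\delta_{j+1}\Big\|\sum_{k\le j}z_ku_k\Big\|^2
\le2\delta_{j+1}\|z\|^2.
\]
Thus $\mathbb E\,y^*Xy\le2\delta_{j+1}\tr X$ for every positive semidefinite
$X$. Let $\sigma=4\delta_{j+1}$ and $R=(D_j+\sigma I)^{-1}$. Applying
$(t+\sigma)^{-1}+\sigma(t+\sigma)^{-2}\le t^{-1}$ to the eigenvalues of
$D_j$ gives
\[
\tr R+\sigma\tr R^2\le\tr D_j^{-1}\le\frac j{4\delta}.
\]
Our ordering ensures that $j\delta_{j+1}<\delta$, and therefore
\[
\mathbb E\Big(y^*Ry+\frac{y^*R^2y}{\sigma\tr R^2}\Big)
\le\frac{j\delta_{j+1}}{2\delta}+\frac12<1.
\]

Pick a value $u_{j+1}$ for which the expression in parentheses is less than
one. Then $y^*Ry<1$, so $D=R^{-1}-yy^*$ is positive definite, with inverse
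$R+Ryy^*R/(1-y^*Ry)$. Consequently
\[
\tr D^{-1}=\tr R+\frac{y^*R^2y}{1-y^*Ry}
\le\tr R+\sigma\tr R^2\le\frac j{4\delta}.
\]
Finally,
\[
Y_{j+1}=\begin{pmatrix}Y_j&y\\0&0\end{pmatrix},\qquad
D_{j+1}=\begin{pmatrix}D&0\\0&s_{j+1}\end{pmatrix},
\]
and $s_{j+1}\ge4\delta$. This is \eqref{eq:barrier} for $j+1$.
\end{proof}

We can now assemble the blocks.

\begin{thm}[{Tian \cite[Theorem 4.3]{T2}}]\label{thm:main}
For a sequence $(r_j)$ in $(0,1)$ with limit one, these two conditions are
equivalent.
\begin{enumerate}
\item For some diagonal operator $Te_j=\lambda_je_j$ with $|\lambda_j|=r_j$
and some $g\in\ell^2$, the vectors $T^ng/\|T^ng\|$, $n\ge0$, form a frame
for $\ell^2$.
\item $\sum_{j\ge1}(1-r_j^2)=\infty$.
\end{enumerate}
Furthermore, to each $0<\varepsilon<1$ there corresponds a positive integer
$Q$, independent of the radii, such that under \textup{(2)} one can take
$\|g\|=1$ and
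\begin{equation}\label{eq:frame}
Q(1-\varepsilon)\|v\|^2
\le\sum_{n\ge0}\Big|\Big\langle v,\frac{T^ng}{\|T^ng\|}\Big\rangle\Big|^2
\le Q(1+\varepsilon)\|v\|^2,\qquad v\in\ell^2.
\end{equation}
\end{thm}

\begin{proof}
(2)$\Longrightarrow$(1). Choose positive integers $q$ and then $Q$ so that
\begin{equation}\label{eq:param}
2^{-q}\le\frac\varepsilon{32},\qquad
\delta:=\frac{68q}Q\le\Big(\frac\varepsilon{14}\Big)^2.
\end{equation}
Take $g$ from Proposition~\ref{prop:balance}. Since $h_j\le1$ and
$\sum_jh_j=\infty$, we can cut $\mathbb N$ into consecutive finite intervals
$J$ with $16\le h(J)\le17$. By Lemma~\ref{lem:overlap}, each of them has
$\gamma(\min J,\max J)\le1/4$. Join these intervals, $q$ at a time, into
consecutive blocks $B_1,B_2,\dots$, and write $U_p=U_{B_p}$. Then
$h(B_p)\le17q=\delta Q/4$.

For $j\in B_p$ we restrict $\theta_j$ to $[p\pi,p\pi+\pi/2]$. By
\eqref{eq:avg}, Lemma~\ref{lem:select} applies to each block with
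$\delta_j=4h_j/Q$. It provides angles for which
\[
\|U_p^*U_p-I\|\le6\sqrt\delta,
\]
and in particular $\|U_p\|^2\le2$. Adjacent blocks lie in opposite quarters
of the circle, so Lemma~\ref{lem:blocks}(2) gives
\[
\|U_p^*U_{p+1}\|\le\delta/2.
\]
For $d\ge1$, exactly $qd$ of the intervals $J$ lie between $B_p$ and
$B_{p+d+1}$. Hence $\gamma(\max B_p,\min B_{p+d+1})\le4^{-qd}$, by
Lemma~\ref{lem:overlap} and $\gamma\le1$. Lemma~\ref{lem:blocks}(1) then
gives
\[
\|U_p^*U_{p+d+1}\|\le4\cdot2^{-qd}.
\]

Let $c$ be finitely supported, with restriction $c^{(p)}$ to $B_p$. Expand
$\|\sum_pU_pc^{(p)}\|^2$ and use the three estimates, together with
$\sum_p\|c^{(p)}\|\,\|c^{(p+s)}\|\le\|c\|^2$ for each $s\ge1$. We obtain
\begin{align*}
\Big|\,\Big\|\sum_jc_ju_j\Big\|^2-\|c\|^2\Big|
&\le\Big(6\sqrt\delta+\delta+8\sum_{d\ge1}2^{-qd}\Big)\|c\|^2\\
&\le\big(7\sqrt\delta+16\cdot2^{-q}\big)\|c\|^2\le\varepsilon\|c\|^2.
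\end{align*}
Since $\langle v,x_n\rangle=\sqrt Q\sum_j\overline{v_j}\,u_j(n)$, this is
\eqref{eq:frame} for finitely supported $v$. The upper bound passes to all
of $\ell^2$ by Fatou's lemma, and the lower bound then follows by
continuity.

(1)$\Longrightarrow$(2). Let $C$ be an upper frame bound and
$m_n=\|T^ng\|^2>0$. Testing against $e_j$ gives
$\sum_n|g_j|^2r_j^{2n}/m_n\le C$. Multiply by $1-r_j^2$ and sum over $j$ to
get
\[
\sum_{n\ge0}\Big(1-\frac{m_{n+1}}{m_n}\Big)\le C\sum_{j\ge1}(1-r_j^2).
\]
By dominated convergence $m_n\to0$. So the numbers $m_{n+1}/m_n\in(0,1]$
have product zero, and the series on the left diverges.
\end{proof}

\begin{rem}
The theorem asserts no particular size for $Q$, but \eqref{eq:param} allows
$Q=O(\varepsilon^{-2}\log(2/\varepsilon))$. The proof in \cite{T2} gives
$O(\varepsilon^{-4})$. Remark 4.2 of that paper notes that a stronger
selector theorem of Bownik \cite{Bow} gives $O(\varepsilon^{-2})$, which is
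better than our bound by the logarithm.
\end{rem}

\begin{thebibliography}{ACKM26}

\bibitem[ACC$^+$17]{ACCMP}
A.~Aldroubi, C.~Cabrelli, A.~F. \c{C}akmak, U.~Molter, and A.~Petrosyan,
\emph{Iterative actions of normal operators}, J. Funct. Anal. \textbf{272}
(2017), 1121--1146.

\bibitem[ACKM26]{ACKM}
A.~Aldroubi, C.~Cabrelli, I.~Krishtal, and U.~Molter, \emph{Dynamical
sampling: a survey}, La Matematica \textbf{5} (2026).

\bibitem[ACMT17]{ACMT}
A.~Aldroubi, C.~Cabrelli, U.~Molter, and S.~Tang, \emph{Dynamical sampling},
Appl. Comput. Harmon. Anal. \textbf{42} (2017), 378--401.

\bibitem[AW15]{AW}
C.~A. Akemann and N.~Weaver, \emph{Detecting Fourier subspaces}, 2015,
arXiv:1503.06893.

\bibitem[BL19]{BL}
M.~Bownik and I.~Londner, \emph{On syndetic Riesz sequences}, Israel J. Math.
\textbf{233} (2019), 113--131.

\bibitem[Bow24]{Bow}
M.~Bownik, \emph{Selector form of Weaver's conjecture and frame
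sparsification}, 2024, arXiv:2405.18235.

\bibitem[BSS12]{BSS}
J.~Batson, D.~A. Spielman, and N.~Srivastava, \emph{Twice-Ramanujan
sparsifiers}, SIAM J. Comput. \textbf{41} (2012), 1704--1721,
arXiv:0808.0163.

\bibitem[EJ26]{EJ}
E.~Ezeunala and H.~Jiang, \emph{Kadison--Singer in deterministic polynomial
time}, 2026, arXiv:2609.17266.

\bibitem[Ide16]{Idel}
M.~Idel, \emph{A review of matrix scaling and Sinkhorn's normal form for
matrices and positive maps}, 2016, arXiv:1609.06349.

\bibitem[KP26]{KP}
I.~A. Krishtal and G.~E. Pfander, \emph{The normalized orbit of a bounded
normal operator can be a frame}, 2026, arXiv:2606.20848.

\bibitem[Men67]{Men}
M.~V. Menon, \emph{Reduction of a matrix with positive elements to a doubly
stochastic matrix}, Proc. Amer. Math. Soc. \textbf{18} (1967), 244--247.

\bibitem[MSS15]{MSS}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava, \emph{Interlacing families
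II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann.
of Math. (2) \textbf{182} (2015), 327--350.

\bibitem[NOU11]{NOU}
S.~Nitzan, A.~Olevskii, and A.~Ulanovskii, \emph{A few remarks on sampling
of signals with small spectrum}, 2011, arXiv:1104.2172.

\bibitem[Rud91]{Rud}
W.~Rudin, \emph{Functional analysis}, second ed., McGraw-Hill, New York,
1991.

\bibitem[Tia26a]{T1}
J.~Tian, \emph{Normalized orbit frames and essential spectrum}, 2026,
arXiv:2609.23804.

\bibitem[Tia26b]{T2}
J.~Tian, \emph{Normalized orbit frames and essential spectrum, II}, 2026,
arXiv:2610.19545.

\end{thebibliography}

\end{document}
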